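\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf \# Step #1}}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{The limit density of a population structured by space and trait:\\ reduction to a scalar equation and sharp rates}
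\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population that diffuses slowly in a heterogeneous environment, mutates, and competes through its total density. Bouin and Mirrahimi described the invaded region by a Hamilton-Jacobi equation with obstacle, and left open the limit of the density in that region. We prove that this limit is the local mutation-selection equilibrium, and that the error has exact order $\e^2$. More generally, behind the front, across it and ahead of it, the density is the local principal eigenfunction times a solution of a scalar Fisher-KPP equation, up to a relative error of order $\e$. The trait space may be unbounded and the initial data may have compact support. Finally, we show that the convergence can fail when the spatial diffusivity depends on the trait, by constructing periodic wave trains.
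\end{abstract}
\noindent{\bf AMS Class. No:} 35B25, 35K57, 35R09, 35F21, 92D15.

\section{Introduction}

On large scales of time and space, a solution of the Fisher-KPP equation is governed by a Hamilton-Jacobi equation with obstacle. It approaches the local carrying capacity inside the contact set and is exponentially small outside \cite{Fr85,ES}. Bouin and Mirrahimi \cite{BM} derived such an obstacle problem for a population that is also structured by a phenotypical trait. Their theorem says where the population lives. Can one also say how large it is, and which traits it carries?

\medskip
Let $x\in\R^d$ be the position and $\theta\in\Theta$ the trait. The set $\Theta$ is either a smooth bounded domain of $\R^{d'}$, with Neumann conditions on $\p\Theta$, or the whole of $\R^{d'}$. Given positive constants $D,\alpha,r$, the rescaled model of \cite{BM} is
\begin{equation}\label{main}
\begin{cases}
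\e\p_t n_\e=\e^2D\Delta_x n_\e+\alpha\Delta_\theta n_\e+r\,n_\e\,\big(a(x,\theta)-\rho_\e\big),\qquad (t,x,\theta)\in(0,\infty)\times\R^d\times\Theta,\\[1mm]
\rho_\e(t,x)=\displaystyle\int_\Theta n_\e(t,x,\theta)\,d\theta,\qquad n_\e(0,\cdot,\cdot)=n_\e^0\ge0 .
\end{cases}
\end{equation}
Let $H(x)$ be the principal eigenvalue of
\[
A(x)=\alpha\Delta_\theta+r\,a(x,\cdot),
\]
and let $Q(x,\cdot)$ be the positive eigenfunction with integral one. For bounded convex $\Theta$, it is proved in \cite[Theorem 1]{BM} that $\e\ln n_\e$ converges to the solution $u$ of
\begin{equation}\label{HJ}
\max\big(\p_tu-D|\nabla_xu|^2-H,\ u\big)=0\qquad\text{in }(0,\infty)\times\R^d ,
\end{equation}
that $n_\e\to0$ in $\{u<0\}$, and that $\liminf\rho_\e\ge H/(r\overline C)$ for some $\overline C>1$ on compact subsets of
\[
\Omega=\mathrm{Int}\{u=0\}\cap\{H>0\}.
\]
A formal expansion and simulations in \cite{BM} indicate that $n_\e\to HQ/r$ in $\Omega$. This is proved there only when $Q$ does not depend on $x$ and $n^0_\e$ is a multiple of $Q$, so that the variables separate exactly. An extension to unbounded $\Theta$ is also anticipated.

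The other results that we know on the state behind the front require a homogeneous environment. When $a=a(\theta)$, Berestycki, Jin and Silvestre \cite{BJS} expand the solution in the eigenfunctions of $A$, and obtain uniqueness of traveling waves and convergence to the steady state. Girardin \cite{Gi1} proves similar results for finitely many traits with equal diffusivities. When $Q$ depends on $x$, the modes of this expansion are coupled. For such environments, traveling waves along a linear gradient are constructed in \cite{ACR}, and persistence in periodic media is studied in \cite{BR}.

\medskip
We now list our assumptions. We suppose that $a\in C^2(\R^d\times\overline\Theta)$ and that, for some $a_\infty>0$,
\begin{equation}\label{as1}
a\le a_\infty,\qquad \rho^0_\e:=\int_\Theta n_\e^0\,d\theta\le a_\infty .
\end{equation}
The initial mass has an exponential order: there is $u_0:\R^d\to[-\infty,0]$, not identically $-\infty$, such that for all $x$
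\begin{equation}\label{as2}
\lim_{s\to0}\liminf_{\e\to0}\ \e\ln\int_{B_s(x)}\rho^0_\e=\lim_{s\to0}\limsup_{\e\to0}\ \e\ln\int_{B_s(x)}\rho^0_\e=u_0(x).
\end{equation}
For bounded $\Theta$, this holds when $\e\ln n^0_\e$ converges locally uniformly to a continuous $u_0$, which is the setting of \cite{BM}. It also holds for compactly supported data $n^0(x,\theta)$ or $n^0(x/\e,\theta)$. Nothing else is required when $\Theta$ is bounded. When $\Theta=\R^{d'}$, we suppose in addition that for each $R$ there is $L$ such that, for $|x|\le R$ and small $\e$,
\begin{gather}
\lim_{|\theta|\to\infty}\sup_{|x|\le R}a(x,\theta)=-\infty,\qquad |a|+|\nabla_xa|+|\nabla_x^2a|\le Le^{L|\theta|},\label{as3}\\
\rho_\e^0(x)\le L\int_{|\theta|\le L}n^0_\e(x,\theta)\,d\theta .\label{as4}
\end{gather}
By $n_\e$ we mean the unique mild solution with values in $L^\infty_x(L^1_\theta)$. Integration in $\theta$ and the maximum principle give $0\le\rho_\e\le a_\infty$, as in \cite[Lemma 2]{BM}.

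We write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(\Theta)$ and $\|\cdot\|_p$ for the norm of $L^p(\Theta)$, and we set
\[
\|g\|=\|g\|_1+\|g\|_\infty,\qquad |g|_\lambda=\sup_\Theta e^{\lambda|\theta|}|g|\quad(\lambda\ge1).
\]
The following facts about $A(x)$ will be used throughout.

\begin{lem}{\bf (Eigenvalue problem).}\label{lem:eig}
The operator $A(x)$ is self-adjoint with compact resolvent. Its largest eigenvalue $H(x)\le ra_\infty$ is simple and has a positive eigenfunction $\phi(x)$ with $\|\phi(x)\|_2=1$. Locally uniformly in $x$:
\begin{itemize}
\item[(i)] the rest of the spectrum lies below $H(x)-\gamma_0$, for some $\gamma_0>0$;
\item[(ii)] if $S\perp\phi(x)$, the solution $g\perp\phi(x)$ of $(A(x)-H(x))g=S$ satisfies $|g|_\lambda\le C_\lambda|S|_\lambda$;
\item[(iii)] $H$ is $C^2$, and $x\mapsto\phi(x)$ is $C^2$ for each of the norms $|\cdot|_\lambda$.
\end{itemize}
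\end{lem}

We put $\kappa(x)=\|\phi(x)\|_1$, so that $Q=\phi/\kappa$. For paths $\gamma\in W^{1,2}(0,t;\R^d)$, define
\begin{equation}\label{formula}
\begin{gathered}
J_s(\gamma)=\int_0^s\Big(H(\gamma)-\frac{|\dot\gamma|^2}{4D}\Big),\\
u(t,x)=\sup_{\gamma(0)=x}\ \min\Big\{\min_{0\le s\le t}J_s(\gamma),\ J_t(\gamma)+u_0(\gamma(t))\Big\}.
\end{gathered}
\end{equation}
This is Freidlin's formula for the scalar equation; see \cite{Fr85,Fr91}. Our main result identifies the limit of $n_\e$.

\begin{theo}{\bf (Asymptotic behavior).}\label{th:main}
Under the above assumptions:
\begin{itemize}
\item[(i)] $\e\ln n_\e\to u$ locally uniformly in $(0,\infty)\times\R^d\times\overline\Theta$, and $u$ is a viscosity solution of \eqref{HJ}.
\item[(ii)] The set $\Sigma=\p\{u=0\}\cap\{H>0\}\subset(0,\infty)\times\R^d$ contains at most one point for each $x$, and so has measure zero. Uniformly on compact subsets of $(0,\infty)\times\R^d$ that do not meet $\Sigma$,
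\[
\Big\|\,n_\e(t,x,\cdot)-\frac{H^+(x)}{r}\,Q(x,\cdot)\,\one_{\{u=0\}}(t,x)\Big\|\longrightarrow0 .
\]
\item[(iii)] Let $\bar n=HQ/r$. Locally uniformly in $\Omega$, and in the norm $\|\cdot\|$,
\[
n_\e=\bar n+\e^2n_2+o(\e^2),
\]
where $n_2(x,\cdot)$ is the unique solution of
\begin{equation}\label{n2}
(A-H)\,n_2-HQ\int_\Theta n_2\,d\theta=-D\Delta_x\bar n .
\end{equation}
\end{itemize}
\end{theo}

In the setting of \cite{BM}, the function $u$ is the one found there, since both are limits of $\e\ln n_\e$. The rate in (iii) is exact wherever $\Delta_x\bar n(x,\cdot)\not\equiv0$. The set $\Sigma$ cannot be included in (ii); see Example \ref{ex:bramson}.

\medskip
Here is the heuristic reason for the result. Write $n_\e=F\phi+w$ with $w\perp\phi$. The spectral gap damps $w$, which is forced by the term $2\e^2D\nabla_xF\cdot\nabla_x\phi$. If $\e|\nabla_xF|\le CF$, then $w=O(\e F)$. Since $\la\phi,\nabla_x\phi\ra=0$, the resulting change in the growth rate of $F$ is only $O(\e^2)$. Over $1/\e$ generations, it multiplies $F$ by $1+O(\e)$. Hence $F$ should be close, in relative terms, to the solution of
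\begin{equation}\label{scalar}
\e\p_tm_\e=\e^2D\Delta_xm_\e+m_\e\big(H(x)-r\kappa(x)m_\e\big),\qquad m_\e(0,x)=m^0_\e(x):=\la n^0_\e(x,\cdot),\phi(x)\ra .
\end{equation}
We take for $m_\e$ the minimal nonnegative solution, that is, the increasing limit of the solutions of the Dirichlet problems in balls. The distance of the data to the local equilibrium distribution is measured by
\[
\delta_\e(R)=\sup\Big\{\big\|n^0_\e(x,\cdot)/\rho^0_\e(x)-Q(x,\cdot)\big\|_1\ :\ |x|\le R,\ \rho_\e^0(x)>0\Big\}\le2 .
\]
The next theorem justifies the heuristic, with no restriction on the position relative to the front.

\begin{theo}{\bf (Reduction to a scalar equation).}\label{th:red}
For every compact set $\cK\subset(0,\infty)\times\R^d$ there are $C$ and $R$ such that, on $\cK$ and for small $\e$,
\begin{align}
\Big\|\frac{n_\e(t,x,\cdot)}{\rho_\e(t,x)}-Q(x,\cdot)\Big\|&\le C\e,\label{profile}\\
\Big|\ln\frac{\rho_\e(t,x)}{\kappa(x)m_\e(t,x)}\Big|&\le C\big(\e+\delta_\e(R)\big).\label{amplitude}
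\end{align}
If $\cK\subset\{t>t_0\}$ with $t_0>0$, and $m_\e$ is instead started at time $t_0$ from $\la n_\e(t_0,x,\cdot),\phi(x)\ra$, then the right-hand side of \eqref{amplitude} can be replaced by $C\e$.
\end{theo}

The order $\e$ in \eqref{profile} is optimal (Example \ref{ex:lag}). Fine results on the scalar equation, such as the logarithmic delay of the front, now carry over to \eqref{main} (Example \ref{ex:bramson}).

The obstacles named in \cite{BM} are the absence of a comparison principle and of estimates in $x$. To get around them, we condition on the spatial path in the Feynman-Kac formula. The non-local term then becomes a scalar factor, and the trait evolves by a linear equation with a slowly varying operator. We treat that equation as in the adiabatic theorem \cite{Ka}. The estimate in $x$ is only needed for $m_\e$, where it follows from an argument in the style of Wang's Harnack inequality \cite{Wa}. A Harnack inequality was used to compare a non-local equation with local ones by Bouin, Henderson and Ryzhik \cite{BHR}.

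\medskip
It is natural to ask whether the limit $HQ/r$ persists when $D$ depends on $\theta$, as in the cane toads equation \cite{BC,Tu}. For constant growth rate, Girardin and Griette \cite{GG} proved that the constant state is the only traveling profile bounded above and away from zero. They leave open the case of unequal growth rates, which they formulate for finitely many traits. Wave trains are known to occur for suitable non-uniform competition \cite{Gi2}. We show that they also occur when all traits compete equally.

\begin{theo}{\bf (Failure for a trait-dependent diffusivity).}\label{th:counter}
There exist a bounded interval $\Theta$, smooth functions $D>0$ and $a$ on $\overline\Theta$, a speed $c>0$, and a smooth function $N(z,\theta)>0$, $2\pi$-periodic in $z$, such that
\begin{equation}\label{wave}
-c\,\p_zN=D(\theta)\p_{zz}N+\p_{\theta\theta}N+N\big(a(\theta)-\rho(z)\big),\qquad \rho=\int_\Theta N\,d\theta,\qquad \p_\theta N|_{\p\Theta}=0,
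\end{equation}
and $\rho$ is not constant. Its mean $\bar\rho$ and the principal eigenvalue $H$ of $\p_{\theta\theta}+a$ satisfy $\bar\rho>H>0$.
\end{theo}

The function $n_\e=N((x-ct)/\e,\theta)$ solves \eqref{main} with $\alpha=r=1$ and $D=D(\theta)$, and it satisfies \eqref{as1}--\eqref{as2} for large $a_\infty$. Here $u\equiv0$, yet $\rho_\e$ does not tend to $H$, even weakly. So Theorem \ref{th:main}(ii) does not extend to general $D(\theta)$. We do not know whether such wave trains can emerge from compactly supported data.

\medskip
Section \ref{sec:lin} contains the linear estimates, and Section \ref{sec:scalar} deals with the scalar equation. Theorems \ref{th:red}, \ref{th:main} and \ref{th:counter} are proved in Sections \ref{sec:red}, \ref{sec:main} and \ref{sec:counter}. Section \ref{sec:ex} gives two examples. Constants $C$, and $c>0$ outside Section \ref{sec:counter}, may change from line to line and never depend on $\e$.

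\section{Linear estimates}\label{sec:lin}

In this section we prove Lemma \ref{lem:eig}, and then describe how the trait distribution follows a slowly moving environment.

\begin{proof}[\bf Proof of Lemma \ref{lem:eig}]
The assertions before (i) are classical. Let $x$ and $\mu$ range in bounded sets. If $g$ is in the domain of $A(x)$ and $(A(x)-\mu)g=S$, then
\begin{equation}\label{decay}
|g|_\lambda\le C_\lambda\big(\|g\|_2+|S|_\lambda\big).
\end{equation}
On bounded parts of $\overline\Theta$ this is the local elliptic estimate. If $\Theta=\R^{d'}$, then $ra-\mu\le-\alpha\lambda^2-1$ outside a large ball, and there $|g|$ can be compared with a multiple of $e^{-\lambda|\theta|}$.

The first two eigenvalues are locally bounded, so \eqref{decay} applies to their eigenfunctions. Using these in the min-max principle for $A(x')$, we see that both eigenvalues are locally Lipschitz. This gives (i), and (ii) follows from (i) and \eqref{decay}. Next,
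\[
\big(A(x)-H(x)\big)\big(\phi(x')-\phi(x)\big)=\big[ra(x,\cdot)-ra(x',\cdot)+H(x')-H(x)\big]\phi(x').
\]
By (ii), the part of $\phi(x')-\phi(x)$ orthogonal to $\phi(x)$ is $O(|x-x'|)$ in each norm $|\cdot|_\lambda$. The other part is $O(|x-x'|^2)$, since both functions are positive unit vectors. Passing to the limit in difference quotients gives continuous first derivatives of $H$ and $\phi$. The same argument on the differentiated equation gives the second derivatives.
\end{proof}

Set $\cP=\e\p_t-\e^2D\Delta_x$. We record two standard facts. First, suppose that $|V|$ is a subsolution of $\cP V-\alpha\Delta_\theta V=CV+|S|$. The local maximum principle in the variables $(t/\e,x/\e,\theta)$ gives
\begin{equation}\label{smooth}
\|V(t,x,\cdot)\|_\infty\le C\sup_{[t-\e,t]\times B_\e(x)}\big(\|V\|_1+\|S\|_\infty\big).
\end{equation}
In particular $\|n_\e\|\le C$ for $t\ge\e$. Second, if $z(t,x)\le M$ and $\cP z\le2ra_\infty z$ in $(0,T)\times B_R$, with $z(0,\cdot)\le0$, then
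\begin{equation}\label{barrier}
z(t,x)\le M\sum_{i,\pm}\exp\Big(\frac{(D+2ra_\infty)t\pm x_i-R/\sqrt d}{\e}\Big),
\end{equation}
because the right-hand side is a supersolution.

\begin{lem}{\bf (Damping of the higher modes).}\label{lem:damp}
Let $x$ range in a bounded set. There are $\Lambda,c>0$ such that the norm $[W]=\|W\|_1+\Lambda\|W\|_2$ has the following property. If $[W]$ and $[S]$ are locally bounded, and
\[
\cP W=(A(x)-H(x))W+S,\qquad |\la W,\phi(x)\ra|\le\tfrac12\|W\|_2,
\]
then $\cP[W]\le-c[W]+[S]$ in the sense of distributions. The same holds with $\cP$ replaced by $d/ds$ and $x$ by a continuous path $\xi(s)$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:damp}]
Multiply the equation by $W$, and then by $\mathrm{sign}\,W$, and integrate in $\theta$. When $\Theta=\R^{d'}$, insert a cutoff in $\theta$ and remove it afterwards, using $a\le a_\infty$. Lemma \ref{lem:eig}(i) and Kato's inequality give
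\begin{align*}
\cP\|W\|_2&\le-\tfrac34\gamma_0\|W\|_2+\|S\|_2,\\
\cP\|W\|_1&\le\int_\Theta(ra-H)|W|+\|S\|_1\le-\|W\|_1+C\|W\|_2+\|S\|_1 .
\end{align*}
The last inequality holds because $ra-H+1\le0$ outside a bounded set of traits. Take $\Lambda=4C/\gamma_0$.
\end{proof}

Brownian paths have no derivative, so we measure the speed of a path $\xi$ through a nearby Lipschitz path $\eta$.

\begin{lem}{\bf (Adiabatic estimate).}\label{lem:adia}
Given $R$ and $\delta_*$, there are $\omega_*,c,C>0$ with the following property. Let $\tau\ge2$. Let $\xi,\eta:[0,\tau]\to\overline B_R$ have the same end points, with $\xi$ continuous and $\eta$ Lipschitz. Suppose that $\omega=|\xi-\eta|+|\dot\eta|$ satisfies $\|\omega\|_{L^\infty}+\|\omega\|_{L^2}\le\omega_*$. Let $v$ solve
\begin{equation}\label{veq}
v'=B(s)v,\qquad B(s)=A(\xi(s))-H(\xi(s)),
\end{equation}
and write $v=p\,\phi(\eta)+w$ with $w\perp\phi(\eta)$. If $\|w(0)\|_1\le\delta p(0)$ with $p(0)\ge0$ and $\delta\le\delta_*$, then
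\begin{align*}
|p(\tau)-p(0)|&\le Cp(0)\big(\|\omega\|_{L^2}^2+\delta\|\omega\|_{L^2}\big),\\
\|w(\tau)\|&\le Cp(0)\Big(\delta e^{-c\tau}+\int_0^\tau e^{-c(\tau-s)}\omega(s)\,ds\Big).
\end{align*}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:adia}]
We may take $p(0)=1$. Put $\psi=\phi(\eta)$ and $p^*=\max|p|$. By Lemma \ref{lem:eig},
\[
\|B\psi\|+\|\psi'\|+\|\psi-\phi(\xi)\|\le C\omega,\qquad \la\psi,\psi'\ra=0 .
\]
Since $B$ is self-adjoint and $B\phi(\xi)=0$, we also have $\la B\psi,\psi\ra=\la B\psi,\psi-\phi(\xi)\ra=O(\omega^2)$. Now $p'=\la v,B\psi+\psi'\ra$, so
\begin{equation}\label{peq}
|p'|\le C\omega^2p^*+C\omega\|w\|_1 .
\end{equation}
Moreover $w'=Bw+S$, where $S=pB\psi-p\psi'-p'\psi$ satisfies $\|S\|\le C\omega(p^*+\|w\|_1)$.

The evolution operator of \eqref{veq} over a time $s$ is dominated by $e^{Cs}e^{\alpha s\Delta_\theta}$. By Duhamel's formula and Gronwall's lemma, $\sup_{s\le1}\|w(s)\|_1$ and $\|w(1)\|$ are at most $C\delta+Cp^*\int_0^1\omega$. For $s\ge1$ we can apply Lemma \ref{lem:damp}, because $|\la w,\phi(\xi)\ra|=|\la w,\phi(\xi)-\psi\ra|\le C\omega\|w\|_2$. For small $\omega_*$ it gives $[w]'\le-\frac c2[w]+C\omega p^*$. After renaming $c$, we obtain for all $s$
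\begin{equation}\label{w1}
\|w(s)\|_1\le C\delta e^{-cs}+Cp^*\int_0^se^{-c(s-s')}\omega(s')\,ds' .
\end{equation}
Duhamel's formula on $[\tau-1,\tau]$ gives the same bound for $\|w(\tau)\|_\infty$. Inserting \eqref{w1} in \eqref{peq} and using Young's inequality, we find
\[
\max|p-1|\le Cp^*\|\omega\|_{L^2}^2+C\delta\|\omega\|_{L^2}.
\]
For small $\omega_*$ this forces $p^*\le2$, and both estimates follow.
\end{proof}

\section{The scalar equation}\label{sec:scalar}

The limit of \eqref{scalar} is well known in the usual setting \cite{Fr85,ES,Fr91}. We include a proof because $H$ may change sign and be unbounded, and the data are rough. By \eqref{as4}, or because $\Theta$ is bounded,
\begin{equation}\label{m0}
C_R^{-1}\rho^0_\e\le m^0_\e\le C_R\,\rho^0_\e\qquad\text{in }B_R .
\end{equation}
A large multiple of $(R^2-|x|^2)^{-2}$ is a supersolution of \eqref{scalar} in $B_R$. Hence $m_\e$ is locally bounded in $x$, uniformly in $t$ and $\e$.

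\begin{prop}{\bf (Limit of the scalar equation).}\label{prop:scalar}
The function $u$ in \eqref{formula} is a finite and continuous viscosity solution of \eqref{HJ}, and $\e\ln m_\e\to u$ locally uniformly for $t>0$. The set $\Sigma$ has at most one point for each $x$. On compact sets that do not meet $\Sigma$, we have $m_\e\to\frac{H^+}{r\kappa}\one_{\{u=0\}}$ uniformly.
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:scalar}]
Let $\overline u\le0$ and $\underline u$ be the half-relaxed limits of $\e\ln m_\e$ for $t>0$. Put $\overline u(0,\cdot)=u_0$. Let $P^R_h(x,y)$ be the Dirichlet kernel of $\cP-H$ in $B_R$. Suppose that $(h_\e,x_\e,y_\e)\to(h,x,y)$ with $h>0$. Schilder's theorem for the Brownian bridge and Varadhan's lemma (see \cite{DZ}) give
\[
\sup_{\gamma\subset B_R}J_h(\gamma)\le\liminf\e\ln P^R_{h_\e}(x_\e,y_\e)\le\limsup\e\ln P^R_{h_\e}(x_\e,y_\e)\le\sup_\gamma J_h(\gamma),
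\]
where the paths go from $x$ to $y$. Fix $(t,x)$ and an integer $I$, and let $h=t/I$.

\step{1. Upper bound.} Dropping the quadratic term and using \eqref{barrier}, we bound $m_\e(s+h,\cdot)$ by $P^R_hm_\e(s,\cdot)$ plus $C_Re^{(C-R/\sqrt d)/\e}$ on bounded sets, with $C$ independent of $R$. Let $\e\to0$ and then $R\to\infty$, using \eqref{as2} and \eqref{m0} if $k=1$. We get
\[
\overline u(kh,y)\le\sup_{\gamma(0)=y}\big\{J_h(\gamma)+\overline u((k-1)h,\gamma(h))\big\},\qquad 1\le k\le I .
\]
Concatenating nearly optimal paths, we find $\gamma$ with $\gamma(0)=x$ and
\[
\overline u(t,x)\le J_{kh}(\gamma)+\overline u(t-kh,\gamma(kh))+h\qquad\text{for all }k\le I .
\]
We have $\overline u\le0$, and $J_{kh}\le J_s+ra_\infty h$ for $s\in[(k-1)h,kh]$. So $\overline u(t,x)\le u(t,x)+Ch$.

\step{2. Lower bound.} Let $\mu=ra_\infty+1$ and $g=\min(m_\e(s,\cdot),e^{-\mu h/\e})$. For $s'$ up to a time close to $h$, the function $P^R_{s'}g$ is exponentially small. Hence $e^{-s'}P^R_{s'}g$ is a subsolution of \eqref{scalar} in $B_R$ for small $\e$. Also, $g\ge C_R^{-1}e^{-\mu h/\e}m_\e^0$ in $B_R$ when $s=0$. For every path $\gamma$ starting from $y$, we deduce that
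\begin{align*}
\underline u(kh,y)&\ge J_h(\gamma)+\min\{\underline u((k-1)h,\gamma(h)),-\mu h\}\qquad(k\ge2),\\
\underline u(h,y)&\ge J_h(\gamma)+u_0(\gamma(h))-\mu h .
\end{align*}
Iterating along a path starting from $x$, we get $\underline u(t,x)\ge u(t,x)-\mu h$.

Letting $I\to\infty$ gives $\overline u=\underline u=u$. Thus $u$ is continuous and the convergence is locally uniform. It is finite because $u_0\not\equiv-\infty$. The function $v_\e=\e\ln m_\e$ solves
\[
\p_tv_\e=\e D\Delta v_\e+D|\nabla v_\e|^2+H-r\kappa m_\e .
\]
Since $m_\e\ge0$, and $m_\e\to0$ locally uniformly in $\{u<0\}$, the stability of viscosity solutions gives \eqref{HJ}.

\step{3. The set $\Sigma$.} Let $u(t,x)=0$, $H(x)>0$ and $t_1>t$. If $(t',x')$ is close to $(t_1,x)$, the integrand of $J$ is positive along the straight path from $x'$ to $x$ of duration $t'-t$. Continuing with nearly optimal paths for $u(t,x)$, we get $u(t',x')=0$. So $(t_1,x)\notin\Sigma$.

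\step{4. The limit of $m_\e$.} Let $(t_\e,x_\e)\to(t_0,x_0)$ with $t_0>0$. Along subsequences, $m_\e(t_\e+\e s,x_\e+\e y)$ converges to a bounded entire solution of $\p_sm=D\Delta m+m(H(x_0)-r\kappa(x_0)m)$. Comparison with the ordinary differential equation gives $\limsup m_\e(t_\e,x_\e)\le H^+(x_0)/(r\kappa(x_0))$.

It remains to prove the reverse inequality when $(t_0,x_0)\in\Omega$. Fix a small $\iota>0$. Let $\zeta$ be the principal Dirichlet eigenfunction of $-D\Delta$ in a ball so large that the eigenvalue is at most $\iota$, with $\max\zeta=\zeta(0)=1$. Near $(t_0,x_0)$, the function $\beta(t)\zeta((x-x_\e)/\e)$ is a subsolution of \eqref{scalar} if
\[
\e\beta'=\beta\big(H(x_0)-2\iota-r(\kappa(x_0)+\iota)\beta\big).
\]
Since $u=0$ near $(t_0,x_0)$, we can place it below $m_\e$ at a fixed time slightly before $t_0$, with $\beta=e^{-o(1)/\e}$. Then $\beta(t_\e)$ tends to the positive equilibrium. Let $\iota\to0$.
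\end{proof}

The only estimate in $x$ that we need is the following one.

\begin{lem}{\bf (Harnack inequality).}\label{lem:har}
Let $H$ and $\kappa\ge0$ be bounded and Lipschitz on $\R^d$. Let $0\le m\le M$ solve
\[
\p_\tau m=D\Delta_ym+m\big(H(\e y)-r\kappa(\e y)m\big)\qquad\text{for }\tau>0 .
\]
For all $K,T>0$ there is $C$ such that $g=m+e^{-K\tau}$ satisfies
\[
g(\tau,y+h)\le Ce^{C|h|}g(\tau,y)\qquad\text{for }1\le\tau\le T/\e\text{ and }y,h\in\R^d .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:har}]
It suffices to treat $|h|\le1$. Rescaling $m$ and $\kappa$, we may take $M=1$. Put $q=1+1/\tau$, $\tilde m(s,y)=m(s,y+sh/\tau)$ and $z=\tilde m^q$. For $0<s\le\tau$,
\[
\frac{\p_sz-D\Delta z}{z}\le H(\e y)-r\kappa(\e y)\tilde m+C\Big(\e+\frac1\tau\Big)+q\,\frac h\tau\cdot\nabla\ln\tilde m-Dq(q-1)|\nabla\ln\tilde m|^2 .
\]
The last two terms add up to at most $1/(2D\tau)$. Since $z\le\tilde m$, the function $e^{-C(\e+1/\tau)s}z$ is a subsolution of the equation for $m$, and it lies below $m$ initially. Hence
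\[
m(\tau,y+h)^{1+1/\tau}\le e^{C(T+1)}m(\tau,y).
\]
So either $m(\tau,y+h)\le e^{-K\tau}$, or $m(\tau,y+h)\le e^{K+C(T+1)}m(\tau,y)$.
\end{proof}

\section{Reduction to the scalar equation (The proof of Theorem \ref{th:red})}\label{sec:red}

We first reduce to an environment with uniform bounds. We then obtain a rough comparison with $m_\e$, and use it to get the sharp one. Let $\cK\subset[t_1,T]\times\R^d$ with $t_1>0$. By Proposition \ref{prop:scalar}, there is $K_0$ such that $m_\e\ge e^{-K_0/\e}$ on $\cK$ for small $\e$.

\step{1. Localization.} Let $\pi$ be the projection onto $\overline B_R$. Let $\tilde n_\e$ and $\tilde m_\e$ be the solutions of \eqref{main} and \eqref{scalar} with $a(\pi(x),\theta)$ in place of $a$, and $n^0_\e\one_{B_R}$ in place of $n_\e^0$. In $B_R$,
\[
\cP(n_\e-\tilde n_\e)=(A-r\rho_\e)(n_\e-\tilde n_\e)-r\tilde n_\e(\rho_\e-\tilde\rho_\e).
\]
Thus $z=\|n_\e-\tilde n_\e\|_1$ satisfies $\cP z\le2ra_\infty z$, and so does $|m_\e-\tilde m_\e|$. By \eqref{barrier} and \eqref{smooth}, we can fix $R$ so large that
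\begin{equation}\label{loc}
\|n_\e-\tilde n_\e\|+|m_\e-\tilde m_\e|\le Ce^{-(K_0+1)/\e}\qquad\text{on }\cK .
\end{equation}
It is therefore enough to prove \eqref{profile} and \eqref{amplitude} for the modified solutions.

We drop the tildes and the index $\e$, and we use the variables $\tau=t/\e\le T/\e$ and $y=x/\e$. Now $H$, $\kappa$ and $\phi$ are bounded and Lipschitz functions of $x$, the function $\kappa$ is bounded below, and $m$ is bounded. Put $\delta=\delta_\e(R)$. Since $n^0-m^0\phi$ is the projection of $n^0-\rho^0Q$ on $\phi^\perp$, \eqref{m0} gives
\[
\|n^0-m^0\phi\|_1\le C\delta\,m^0 .
\]
Let $c$ be the constant of Lemma \ref{lem:adia}, and fix $K\ge\max(c,K_0/t_1)$.

\step{2. Conditioning on the spatial path.} Let $Y$ be the Brownian motion with generator $D\Delta$ started at $y$, and set
\[
\cW_s=\exp\int_0^s\big(H(\e Y_{s'})-r\rho(\tau-s',Y_{s'})\big)\,ds',\qquad \xi(s)=\pi(\e Y_{\tau-s}),\qquad p_0=m^0(Y_\tau).
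\]
Let $v$ solve \eqref{veq} with $v(0)=n^0(Y_\tau,\cdot)$. The motion in $x$ is independent of the motion in $\theta$, and $\rho$ does not depend on $\theta$. So the Feynman-Kac formula reads
\[
n(\tau,y,\cdot)=\E[\cW_\tau v(\tau)] .
\]
We compare $n$ with $f\phi$, where $f(\tau,y)=\E[\cW_\tau p_0]$ solves
\[
\p_\tau f=D\Delta f+(H-r\rho)f,\qquad f(0,\cdot)=m^0 .
\]
If $\tau\le2$, Duhamel's formula for $v-p_0\phi(\xi(0))$ gives
\[
\|v(\tau)-p_0\phi(\xi(\tau))\|_1\le Cp_0\big(\delta+\sup|\xi-\xi(0)|\big).
\]
Taking expectations,
\begin{equation}\label{short}
\|n-f\phi\|_1\le C(\e+\delta)\qquad\text{for }\tau\le2 .
\end{equation}

Let now $\tau\ge2$. Divide $[0,\tau]$ into $I=\lfloor\tau\rfloor$ intervals of length $\ell\in[1,2)$. For $0\le j<I$, let $O_j$ be the diameter of $Y([j\ell,(j+1)\ell])$. These variables are independent and have Gaussian tails. By the exponential Chebyshev inequality, the event
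\[
\cG=\Big\{\sum_jO_j^2\le L/\e\Big\}
\]
satisfies $\mathbb P(\cG^c)\le e^{(CT-c'L)/\e}$, with $C,c'>0$ independent of $L$. For every path, $\cW_\tau(\|v(\tau)\|+p_0)\le Ce^{CT/\e}$. We fix $L$ so large that $\cG^c$ contributes at most $\e e^{-K\tau}$ to $n$ and to $f$.

Let $\eta$ be the piecewise linear interpolation of $\xi$ on this grid. On the $j$-th interval, counted backwards from $\tau$, we have $\omega\le2\e O_j$. On $\cG$, both $\|\omega\|_{L^2}$ and $\|\omega\|_{L^\infty}$ are therefore $O(\sqrt\e)$, and Lemma \ref{lem:adia} applies. With $F=\la n,\phi\ra$, it gives
\begin{align}
|F-f|&\le C(\e+\delta\sqrt\e)f+C\e e^{-K\tau},\label{Ff}\\
\|n-F\phi\|&\le C\delta e^{-c\tau}f+C\e\sum_je^{-cj}\,\E[\cW_\tau p_0\,O_j\one_\cG]+C\e e^{-K\tau}.\label{nF}
\end{align}
Since $F\le C\rho$, \eqref{Ff} shows in particular that $f$ is bounded.

\step{3. A rough comparison.} We claim that, for $\beta_1\le1/2$,
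\begin{equation}\label{comp}
|\rho-\kappa f|\le\beta_1\kappa f+\beta_2e^{-c\tau}\ \text{ everywhere}\quad\Longrightarrow\quad e^{-C(\beta_1+\beta_2)}m\le f\le e^{C(\beta_1+\beta_2)}m .
\end{equation}
Indeed, the functions $(1\pm\beta_1)\exp\big(\pm r\beta_2(1-e^{-c\tau})/c\big)f$ are a supersolution and a subsolution of the equation for $m$.

On $\cG$ we have $O_j\le C/\sqrt\e$. So \eqref{short}--\eqref{nF} give the hypothesis of \eqref{comp} with $\beta_1=C\sqrt\e$ and $\beta_2=C$. Hence $m/C\le f\le Cm$, and the conclusion of Lemma \ref{lem:har} holds for $f$ as well.

\step{4. The sharp bound on the oscillations.} We show that
\begin{equation}\label{osc}
\sum_je^{-cj}E_j\le C\big(f(\tau,y)+e^{-K\tau}\big),\qquad\text{where } E_j=\E[\cW_\tau p_0\,O_j].
\end{equation}
Suppose first that $j+1\le I/2$, so that $\tau'=\tau-(j+1)\ell\ge\tau/2\ge1$. Put $K'=2(K+ra_\infty)$ and $g=f(\tau',\cdot)+e^{-K'\tau'}$. The ratio $\cW_{(j+1)\ell}/\cW_{j\ell}$ is bounded above and below, and $O_j$ is independent of the path before time $j\ell$. Using the Markov property, and the Harnack inequality for $g$ twice, we get
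\begin{align*}
E_j&\le\E\big[\cW_{(j+1)\ell}\,O_j\,g(Y_{(j+1)\ell})\big]\le C\,\E\big[\cW_{j\ell}\,g(Y_{j\ell})\,O_je^{CO_j}\big]\\
&\le C\,\E\big[\cW_{j\ell}\,g(Y_{j\ell})\,\one_{\{O_j\le1\}}\big]\le C\,\E\big[\cW_{(j+1)\ell}\,g(Y_{(j+1)\ell})\big]\\
&\le C\big(f(\tau,y)+e^{ra_\infty\tau-K'\tau/2}\big)=C\big(f(\tau,y)+e^{-K\tau}\big).
\end{align*}
For the other values of $j$, the Gaussian tail of $O_j$ gives
\[
E_j\le\tau f+Ce^{ra_\infty\tau}\,\E\big[O_j\one_{\{O_j>\tau\}}\big]\le\tau f+Ce^{-K\tau}.
\]
The sum of $\tau e^{-cj}$ over these values is bounded, so \eqref{osc} holds.

\step{5. Conclusion.} By \eqref{nF} and \eqref{osc},
\begin{equation}\label{final}
\|n-F\phi\|\le C(\e+\delta e^{-c\tau})f+C\e e^{-K\tau}\qquad\text{for }\tau\ge2 .
\end{equation}
Together with \eqref{short} and \eqref{Ff}, this gives the hypothesis of \eqref{comp} with $\beta_1=C(\e+\delta\sqrt\e)$ and $\beta_2=C(\e+\delta)$. Hence $|\ln(f/m)|\le C(\e+\delta)$.

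On $\cK$ we have $e^{-c\tau}\le\e$ and $e^{-K\tau}\le e^{-K_0/\e}\le Cf$. So \eqref{Ff} and \eqref{final} become
\[
F=f\big(1+O(\e+\delta\sqrt\e)\big),\qquad\|n-F\phi\|\le C\e F .
\]
In particular $\rho=\kappa F(1+O(\e))$. This proves \eqref{profile} and \eqref{amplitude}.

Finally, let $t_0>0$. By \eqref{profile}, \eqref{amplitude} and Proposition \ref{prop:scalar}, the data $n_\e(t_0,\cdot,\cdot)$ satisfy \eqref{as2} with $u(t_0,\cdot)$ in place of $u_0$. They also satisfy \eqref{as1} and \eqref{as4}, and for them $\delta_\e(R)\le C_R\,\e$. Applying \eqref{amplitude} to these data gives the last assertion. \qed

\section{Refined asymptotics (The proof of Theorem \ref{th:main})}\label{sec:main}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (i) and (ii)]
By Theorem \ref{th:red}, the ratio $n_\e/m_\e$ is bounded above and below on compact subsets of $(0,\infty)\times\R^d\times\overline\Theta$. So (i) follows from Proposition \ref{prop:scalar}.

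For (ii), start $m_\e$ at a time $t_0>0$ that precedes the compact set. Theorem \ref{th:red} gives $\|n_\e-m_\e\phi\|\le C\e m_\e$. In particular $\e\ln m_\e$ still converges to $u$, and we conclude by Proposition \ref{prop:scalar}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (iii)]
Let $H(x)>0$. The scalar product of \eqref{n2} with $Q$ determines
\[
\int_\Theta n_2\,d\theta=\frac{D\,\la\Delta_x\bar n,Q\ra}{H\,\|Q\|_2^2}.
\]
Lemma \ref{lem:eig}(ii) then determines the part of $n_2$ orthogonal to $\phi$, and the integral determines the remaining part. So $n_2$ exists, is unique, and is continuous in $x$ for each norm $|\cdot|_\lambda$.

Fix $(t_0,x_0)$ in a compact subset of $\Omega$. The constants below depend only on this compact set. Put $\psi=\phi(x_0)$, $n_2^0=n_2(x_0,\cdot)$ and $V=n_\e-\bar n-\e^2n_2^0$. Then
\[
\cP V=(A-r\rho_\e)V-HQ\int_\Theta V+\e^2E,\qquad E=D\Delta_x\bar n-HQ\int_\Theta n^0_2+(A-r\rho_\e)n_2^0 .
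\]
Let $\beta>0$ be small. By (ii) and \eqref{n2}, there is a cube $U$ centered at $(t_0,x_0)$ on which, for small $\e$,
\[
|H-r\rho_\e|+\|(A-r\rho_\e)\psi\|+\|\phi-\psi\|+\|HQ-(HQ)(x_0)\|+\|n_2-n_2^0\|+\|E\|\le\beta .
\]
Write $V=p\psi+W$ with $W\perp\psi$, and put $X=|p|+[W]+\e^2$. Since $(HQ)(x_0)$ is a multiple of $\psi$ with integral $H(x_0)$, projecting the equation gives
\begin{align*}
\cP p&=-H(x_0)\,p-\frac{H(x_0)}{\kappa(x_0)}\int_\Theta W+O(\beta X),\\
\cP W&=(A-H)W+S,\qquad[S]\le C\beta X .
\end{align*}
By Kato's inequality and Lemma \ref{lem:damp},
\[
\cP|p|\le-H(x_0)|p|+C[W]+C\beta X,\qquad \cP[W]\le-c[W]+C\beta X .
\]
Take $C_1$ large, independently of $\beta$, and then $\beta$ small. The bounded function $Z=|p|+C_1[W]$ satisfies $\cP Z\le-cZ+C\beta\e^2$ in $U$. If $s$ is the half side of $U$, we compare $Z$ with
\[
\frac{C\beta\e^2}{c}+C\Big(e^{-c'(t-t_0+s)/\e}+\sum_{i,\pm}e^{c'(\pm(x-x_0)_i-s)/\e}\Big),
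\]
which is a supersolution when $c'\le c$ and $Dc'^2\le c$. For small $\e$, this gives $\|V\|_1\le C\beta\e^2$ on the cube of half the size. By \eqref{smooth}, the same bound holds for $\|V\|_\infty$ on a smaller cube. Covering the compact set by finitely many such cubes, we obtain
\[
\limsup_{\e\to0}\ \e^{-2}\sup\|n_\e-\bar n-\e^2n_2\|\le C\beta .
\]
Since $\beta$ is arbitrary, (iii) follows.
\end{proof}

\section{Wave trains (The proof of Theorem \ref{th:counter})}\label{sec:counter}

We regard the potential $V=\bar\rho-\rho$ as given, so that \eqref{wave} becomes a principal eigenvalue problem. We then design the coefficients, as continuous functions of $V$, so that the total density of the eigenfunction is close to a prescribed function. Schauder's theorem closes the loop. A strong drift makes the trait act as a time variable, and $D$ is used as a control.

Let $\T=\R/2\pi\mathbb Z$. We denote by $\sH^s$ the Sobolev spaces on $\T$, by $G_t$ the heat kernel of $\T$, and by $\Pi$ the projection on functions of mean zero.

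\step{1. The target.} Fix a smooth $V_0$ on $\T$ with mean zero and exactly two critical points, both nondegenerate, such that $V_0'>0$ on a closed arc $S$ of length greater than $\pi$. For small $\beta>0$, the same properties hold for every function in
\[
\cB=\{V\in\Pi\sH^3:\ \|V-V_0\|_{\sH^3}\le\beta\},
\]
apart from smoothness. We give $\cB$ the topology of $C^2(\T)$, for which it is compact and convex.

The convex cone generated by the functions $\Pi G_t(\cdot-z)$, with $t>0$ and $z\in S$, is dense in $\Pi\sH^3$. Otherwise, the Hahn-Banach theorem gives a nonzero distribution $\psi$ of mean zero with $G_t*\psi\ge0$ on $S$ for all $t$. Letting $t\to\infty$, we find that the lowest nonzero Fourier component of $\psi$ is nonnegative on $S$. This is impossible, because $S$ is longer than $\pi$. So there are $b_j>0$, $t_j>0$ and $z_j\in S$, for $1\le j\le I$, such that
\begin{equation}\label{target}
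\Gamma=\sum_jb_j\,G_{t_j}(\cdot-z_j)\qquad\text{satisfies}\qquad\|V_0+\Pi\Gamma\|_{\sH^3}\le\beta/2 .
\end{equation}
Put $\vartheta=\beta/(16\sum_jb_j)$.

\step{2. Choice of $c$ and $D$.} We find $c,\ell>0$ and a smooth function $D_V>0$ on $[0,L]$, $L=I\ell$, depending continuously on $V\in\cB$, with the following property. Every nonnegative nonzero solution of
\begin{equation}\label{para}
\p_\sigma g=D_V(\sigma)\p_{zz}g+c\,\p_zg+V(z)g,\qquad(z,\sigma)\in\T\times(0,L],
\end{equation}
satisfies
\begin{equation}\label{control}
\Big\|\frac{g(\cdot,j\ell)}{\int_\T g(z,j\ell)\,dz}-G_{t_j}(\cdot-z_j)\Big\|_{\sH^3}\le\vartheta,\qquad1\le j\le I .
\end{equation}

Since $V'(z_j)>0$, the set $\{V>V(z_j)\}$ is an arc $(z_j,z_j+s_j)$, and $s_j\in(0,2\pi)$ is continuous in $V$. The function $z\mapsto\int_z^{z+s_j}V$ has its unique maximum at $z_j$. Let $e_j$ be the probability density proportional to $\exp\big(c^{-1}\int_z^{z+s_j}V\big)$. It tends to the Dirac mass at $z_j$ as $c\to0$, uniformly on the compact set $\cB$. Fix $c$ so small that $G_{t_j}*e_j$ is within $\vartheta/2$ of $G_{t_j}(\cdot-z_j)$ in $\sH^3$, and put $\ell=2\pi/c+2$.

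For small $\iota>0$, cut each block $((j-1)\ell,j\ell)$ into three consecutive pieces, of lengths $\ell-s_j/c-\iota$, $s_j/c$ and $\iota$. Consider the step function equal to $1/\iota$, $\iota$ and $t_j/\iota$ on these pieces. Let $D_V$ be its mollification at scale $\iota^2$. We follow $g$, normalized to have mass one, through the block. All limits are taken as $\iota\to0$, and they are uniform in $V$ and $g$.
\begin{itemize}
\item Over the last $\sqrt\iota$ of the first piece, $\int D_V\to\infty$, while the potential only contributes a factor $e^{O(\sqrt\iota)}$. So at the end of this piece $g$ tends uniformly to a constant.
\item Over the second piece, $\int D_V\to0$. The solution of $\p_\sigma g=c\,\p_zg+Vg$ with initial value $1$ is $\exp\big(c^{-1}\int_z^{z+c\sigma}V\big)$. By the Feynman-Kac formula, $g$ tends uniformly to $e_j$ at the end of this piece.
\item Over the third piece, $\int D_V\to t_j$ and the other terms are negligible. So $g(\cdot,j\ell)\to G_{t_j}*e_j$. Parabolic smoothing in the time $\int D_V$ bounds $g(\cdot,j\ell)$ in $\sH^4$, so the convergence holds in $\sH^3$.
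\end{itemize}
We fix $\iota$ so small that \eqref{control} holds.

\step{3. From the parabolic equation to an eigenvalue problem.} For smooth positive functions $\nu,\varsigma$ on $[0,L]$, put $\cL=\nu^{-1}\p_\sigma(\varsigma^{-1}\p_\sigma)$. Let $(\lambda,h)$ be the principal eigenpair of
\begin{equation}\label{ell}
\cL h+D_V\p_{zz}h+c\,\p_zh+Vh=\lambda h\quad\text{in }\T\times(0,L),\qquad\p_\sigma h=0\quad\text{at }\sigma=0,L .
\end{equation}
We normalize $h>0$ by $\max M=1$, where $M(\sigma)=\int_\T h\,dz$. The maximum principle gives $|\lambda|\le\max|V|$. We claim that
\begin{equation}\label{unif}
\sup_\sigma\big(\|h(\cdot,\sigma)\|_{\sH^5}+\|\cL h(\cdot,\sigma)\|_{\sH^3}\big)\le C,\qquad\text{independently of }V,\ \nu,\ \varsigma .
\end{equation}
Let $\hat h_k(\sigma)$ be the Fourier coefficients in $z$, and let $y_k=\max_\sigma|\hat h_k|$. At a maximum point of $|\hat h_k|$ we have $\mathrm{Re}\big(\overline{\hat h_k}\,\cL\hat h_k\big)\le0$. This also holds at an end point, by the Neumann condition. Hence
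\[
(\min D_V)\,k^2y_k\le\max_\sigma\big|\widehat{((V-\lambda)h)}_k\big|\le\min\Big\{C,\ \sum_l\big|\widehat{(V-\lambda)}_{k-l}\big|\,y_l\Big\}.
\]
The first bound shows that the function with Fourier coefficients $y_k$ is bounded in $\sH^1$. Since $\sH^1$ and $\sH^3$ are algebras, the second bound improves this to $\sH^3$ and then to $\sH^5$. The equation then bounds $\cL h$, which proves \eqref{unif}.

Now take $\nu=e^{-\sigma/\mu}$ and $\varsigma=e^{\sigma/\mu}/\mu$, so that $\cL=\mu\p_{\sigma\sigma}-\p_\sigma$. The condition at $L$ gives
\[
\p_\sigma h(\cdot,\sigma)=-\frac1\mu\int_\sigma^Le^{-(\sigma'-\sigma)/\mu}\,\cL h(\cdot,\sigma')\,d\sigma',
\]
which is bounded in $\sH^3$. Consider any sequence with $\mu\to0$ and $V$ converging in $\cB$. Along a subsequence, $\lambda$ converges and $h$ converges in $C([0,L];\sH^3)$. The limit of $e^{\lambda\sigma}h$ is a nonnegative nonzero solution of \eqref{para}, and its mass is positive for all $\sigma$. So we can fix $\mu$ such that \eqref{control} holds for $h$, with $2\vartheta$ in place of $\vartheta$, for all $V\in\cB$.

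Call this eigenfunction $h_V$ and its mass $M_V$. They are continuous in $V$, by compactness and uniqueness. Let $\zeta_j$ be smooth positive probability densities on $[0,L]$, and put $b_V=\sum_jb_j\zeta_j/M_V(j\ell)$. If each $\zeta_j$ is concentrated enough near $j\ell$, then
\begin{equation}\label{weight}
\Big\|\int_0^Lb_V(\sigma)\,h_V(\cdot,\sigma)\,d\sigma-\Gamma\Big\|_{\sH^3}\le\beta/4\qquad\text{for all }V\in\cB .
\end{equation}

\step{4. Removing the weight.} Equation \eqref{wave} will correspond to a weight proportional to $\nu^{3/4}\varsigma^{1/4}$. We reach this case by homogenization. Fix $\Lambda$ so large that $\varpi_V=b_V/(\Lambda\nu^{3/4}\varsigma^{1/4})\le1/2$ for all $V$. Choose a smooth positive function $\chi(\varpi,y)$ on $(0,1)\times\T$ such that $\chi$ has mean $1$ in $y$ and $\chi^{1/4}$ has mean $\varpi$. For instance, normalize $e^{q\cos y}$ to have mean $1$. The mean of its fourth root decreases from $1$ to $0$, with nonzero derivative, as $q$ runs over $(0,\infty)$.

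Let $0\le\omega_k\le1$ be smooth, equal to $0$ near $0$ and $L$, and equal to $1$ on $[1/k,L-1/k]$. Set
\[
\varsigma_k(\sigma)=\omega_k\,\varsigma\,\chi\big(\varpi_V(\sigma),k\sigma\big)+(1-\omega_k)\,\nu .
\]
Let $h_{V,k}$ be the normalized eigenfunction of \eqref{ell} with $\varsigma_k$ in place of $\varsigma$, and let
\[
\Psi_k(V)=\Lambda\int_0^L\nu^{3/4}\varsigma_k^{1/4}\,h_{V,k}\,d\sigma .
\]
Let $k\to\infty$ and $V_k\to V$ in $\cB$. The functions $\varsigma_k$ are bounded above and below. Moreover $\varsigma_k\rightharpoonup\varsigma$ and $\Lambda\nu^{3/4}\varsigma_k^{1/4}\rightharpoonup b_V$ weakly-$*$. By \eqref{unif}, the flux $\varsigma_k^{-1}\p_\sigma h_{V_k,k}$, which vanishes at both ends, is bounded in $\mathrm{Lip}([0,L];\sH^3)$. Along a subsequence, the flux converges in $C([0,L];\sH^2)$ and $h_{V_k,k}$ converges in $C([0,L];\sH^3)$. The limit is a nonnegative normalized eigenfunction of \eqref{ell} with coefficient $\varsigma$, so it is $h_V$. Thus $\Psi_k(V_k)\to\int b_Vh_V\,d\sigma$ in $\sH^3$.

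By \eqref{weight}, we can fix $k$ such that $\|\Psi_k(V)-\Gamma\|_{\sH^3}\le\beta/2$ on $\cB$. By \eqref{target}, the continuous map $V\mapsto-\Pi\Psi_k(V)$ sends $\cB$ into itself. Schauder's theorem gives a fixed point $V$, which is not constant.

\step{5. Conclusion.} For this $V$, write $(\lambda,h)$ for the eigenpair with coefficient $\varsigma_k$. Define a new variable $\theta$, and functions $q$ and $N$, by
\[
d\theta=(\nu\varsigma_k)^{1/2}d\sigma,\qquad q=(\nu/\varsigma_k)^{1/4},\qquad N=\Lambda\,q\,h .
\]
Let $\Theta$ be the range of $\theta$, and let $D=D_V$. Then $\cL=q^{-2}\p_\theta(q^2\p_\theta)$ and $q\,d\theta=\nu^{3/4}\varsigma_k^{1/4}d\sigma$. Also $q=1$ near $\p\Theta$, so $N$ satisfies the Neumann condition. We have $\rho=\int_\Theta N\,d\theta=\Psi_k(V)=\bar\rho-V$, and \eqref{ell} becomes
\[
D\,\p_{zz}N+c\,\p_zN+\p_{\theta\theta}N=N\big(\lambda-V+q''/q\big).
\]
This is \eqref{wave} with $a=\bar\rho-\lambda-q''/q$, and $N$ is smooth by elliptic regularity. The principal eigenfunction of $\p_{\theta\theta}+a$ is $q$, so $H=\bar\rho-\lambda$. Since $\lambda\le\max V$, we have $H\ge\min\rho>0$. Finally, multiply \eqref{ell} by $q^2/h$ and integrate. As $V$ has mean zero and $h$ is not constant,
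\[
\lambda\iint q^2\,dz\,d\theta=\iint q^2\,\frac{D(\p_zh)^2+(\p_\theta h)^2}{h^2}\,dz\,d\theta>0 .
\]
Hence $\bar\rho>H$. \qed

\section{Examples}\label{sec:ex}

We return to constant $D$, and take $d=1$, $\Theta=\R$, $D=\alpha=r=1$ and
\[
a(x,\theta)=2-(\theta-b(x))^2,\qquad b\in C^2(\R).
\]
This family appears in \cite[Example 4]{BM}, outside the scope of the theorem proved there. Here $H=1$, the function $\kappa$ is constant, and $Q(x,\cdot)$ is the Gaussian density with mean $b(x)$ and variance $1$.

\begin{ex}{\bf (Position and shape of the front).}\label{ex:bramson}
Take $n^0_\e=\one_{\{x<0\}}Q$, so that $\delta_\e=0$. Then $\kappa m_\e(t,x)=U(t/\e,x/\e)$, where $\p_\tau U=\p_{yy}U+U(1-U)$ and $U(0,\cdot)=\one_{\{y<0\}}$. By Bramson's theorem \cite{Br}, there is a traveling wave profile $U_*$ of speed $2$ such that $U(\tau,y)-U_*(y-2\tau+\frac32\ln\tau)\to0$ uniformly in $y$ as $\tau\to\infty$. Theorem \ref{th:red} gives, for every $b$ and locally uniformly for $t>0$,
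\[
n_\e(t,x,\theta)=U_*\Big(\frac{x-2t}{\e}+\frac32\ln\frac t\e\Big)\,Q(x,\theta)+o(1).
\]
On $\Sigma=\{x=2t\}$ the density tends to $0$, although $u=0$ and $H>0$ there.
\end{ex}

\begin{ex}{\bf (The rate in \eqref{profile} is optimal).}\label{ex:lag}
Take $b(x)=x$ and $\sigma=\sqrt{1+\e^2}$. Let $\Gamma_\e$ be the Gaussian density with mean $\e/\sigma$ and variance $\sigma$, and let $\lambda_\e=3-\sigma-\e^2/\sigma^2$. A direct computation shows that
\[
\nu_\e(t,x,\theta)=\exp\Big(\frac{\lambda_\e t+x-2R}{\e}\Big)\,\Gamma_\e(\theta-x)
\]
solves \eqref{main} without the competition term. Take $n^0_\e=\nu_\e(0,\cdot,\cdot)\one_{\{|x|<R\}}$ with $R$ large. For $t\le1$ we have $\rho_\e\le e^{(2-R)/\e}$, so competition changes the solution by a factor exponentially close to $1$. For $|x|\le1$, the Gaussian bound on the heat kernel shows that the truncation also has an exponentially small relative effect in $L^1(\Theta)$. Hence, for $0<t\le1$ and $|x|\le1$,
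\[
\Big\|\frac{n_\e}{\rho_\e}-Q\Big\|_1\sim\sqrt{2/\pi}\;\e .
\]
\end{ex}

\end{document}
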